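\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The odd girth threshold for distant precolorings of planar graphs by odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study homomorphisms from planar graphs to the cycle $C_{2k+1}$ that are prescribed around vertices lying far apart,
each of these vertices receiving a monochromatic neighborhood. We show that $4k+3$ is the exact odd girth threshold for this problem.
At odd girth $g\ge 4k+3$, every such precoloring extends once the distances are of order $kg/(g-4k-2)$, and this order is
optimal even for single precolored vertices. At odd girth $4k+1$, the problem is NP-complete for every fixed distance.
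We also show that every $n$-vertex planar graph of odd girth at least $4k+3$ has at least $2^{n/(8k+6)}$ homomorphisms to $C_{2k+1}$,
with no assumption on the degrees.
\end{abstract}

\section{Introduction}

By a classical theorem of Gr\"otzsch~\cite{grotzsch}, three colors suffice for every planar graph without triangles.
Much later work asks how much freedom these colorings have.
Dvo\v{r}\'ak and Lidick\'y~\cite{dl} described the obstructions to extending a $3$-coloring of two distant $4$-cycles;
one of their two families is built from the graphs of Thomas and Walls~\cite{tw}.
Using a reduction of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt}, they deduced that any precoloring of sufficiently distant
vertices of a triangle-free planar graph extends. It follows that such graphs have exponentially many $3$-colorings when their degrees are bounded.
Thomassen~\cite{thom-many} had conjectured this without the degree condition, but later found a counterexample~\cite{thom-non},
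which Dvo\v{r}\'ak and Postle~\cite{dp} improved to one with $2^{O(n^{0.731})}$ colorings.

Gr\"otzsch's theorem is the first case of a conjecture of Jaeger~\cite{jaeger} and Zhang~\cite{zhang}.
A \emph{$C_{2k+1}$-coloring} of a graph assigns elements of $\Z_{2k+1}$ to its vertices so that the colors of adjacent
vertices differ by $\pm1$, and the \emph{odd girth} is the length of a shortest odd cycle.
The conjecture says that planar graphs of odd girth at least $4k+1$ are $C_{2k+1}$-colorable, and it is open for all $k\ge 2$.
Lov\'asz et al.~\cite{ltwz} proved that odd girth $6k+1$ suffices.
Recently Naserasr~\cite{naserasr}, building on the work of Jafari~\cite{jafari}, lowered this to $4k+3$.

The aim of this paper is to find out how the results on distant precolorings behave for all odd cycles.
We begin with two statements that parallel the applications in~\cite{dl}.

\begin{corollary}\label{cor-far}
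Let $k\ge 1$, let $G$ be a planar graph of odd girth at least $4k+3$, and let $S$ be a set of vertices at pairwise
distances at least $10k(4k+3)$. Every function $\psi:S\to\Z_{2k+1}$ extends to a $C_{2k+1}$-coloring of $G$.
\end{corollary}

To \emph{duplicate} a vertex means to add a new vertex with the same neighborhood.

\begin{theorem}\label{thm-count}
Let $k\ge 1$.
\begin{enumerate}[(a)]
\item If an $n$-vertex graph has a homomorphism to a planar graph of odd girth at least $4k+3$, then it has
at least $2^{n/(8k+6)}$ distinct $C_{2k+1}$-colorings.
\item For infinitely many $n$, there is an $n$-vertex $K_5$-minor-free graph, obtained from a planar graph of odd girth
at least $4k+1$ by duplicating vertices, that has at least one and at most $2^{O(k\sqrt n)}$ distinct $C_{2k+1}$-colorings.
\end{enumerate}
\end{theorem}

In particular, Thomassen's conjecture becomes true if $5$-cycles are forbidden along with triangles:
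there are then at least $2^{n/14}$ colorings, whatever the degrees.

Let us give the definitions needed for the main result.
A coloring is \emph{flat at} a vertex $v$ if all neighbors of $v$ have the same color.
For a set $S$ of vertices at pairwise distances at least three, a \emph{flat precoloring around $S$} gives each $v\in S$ a color $i_v$
and gives all neighbors of $v$ one common color, either $i_v+1$ or $i_v-1$.

\begin{theorem}\label{thm-main}
Let $k\ge 1$, and let $g\ge 3$ be odd.
\begin{enumerate}[(a)]
\item Suppose that $g\ge 4k+3$. Let $G$ be a planar graph of odd girth at least $g$, and let $S$ be a set of vertices at pairwise
distances at least
$$\frac{10kg}{g-4k-2}.$$
Then every flat precoloring around $S$ extends to a $C_{2k+1}$-coloring of $G$.
\item Suppose that $g\ge 4k+3$. There exist a planar graph $G$ of odd girth at least $g$, a set $S$ of vertices at pairwise distances at least
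$$\frac{kg}{400(g-4k-2)},$$
and a function $\psi:S\to\Z_{2k+1}$ that does not extend to a $C_{2k+1}$-coloring of $G$.
\item Suppose that $g\le 4k+1$, and fix any $D\ge 3$. Given a planar graph $G$ of odd girth at least $g$ and a flat precoloring around a set of
vertices of degree three at pairwise distances at least $D$, it is NP-complete to decide whether the precoloring extends to a $C_{2k+1}$-coloring of $G$.
\end{enumerate}
\end{theorem}

The first application is immediate.

\begin{proof}[Proof of Corollary~\ref{cor-far}]
For each $v\in S$, give the neighbors of $v$ the color $\psi(v)+1$, and apply Theorem~\ref{thm-main}(a) with $g=4k+3$.
\end{proof}

For $k=1$, part (c) shows that the theorem of~\cite{dl} on distant vertices cannot be extended to distant claws.
For larger $k$ the obstructions are no longer determined by pairs of precolored places: there are $k+1$ arbitrarily distant
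claws such that the precoloring of any $k$ of them extends, while that of all of them does not (Corollary~\ref{cor-minimal}).

Let us be clear about the scope of these results. They fall short of the Jaeger--Zhang conjecture, and part (c) holds whether or not that conjecture is true.
Part (a) of each theorem is a short deduction from Naserasr's bound. The interpolation used for Theorem~\ref{thm-main}(a) follows an idea of Albertson and West~\cite{aw},
whose results, combined with that bound, already give some finite distance for single precolored vertices.
Our main contribution is the matching negative side, which rests on a generalization of the Thomas--Walls graphs to all odd cycles.

The positive results are proved in Section~\ref{sec-shift}.
In Section~\ref{sec-chain} we construct the generalized Thomas--Walls graphs and find a quantity that is monotone along them.
Section~\ref{sec-far} uses it to prove the negative results. Throughout, $p=2k+1$, and a \emph{coloring} is a $C_p$-coloring.

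\section{Shifting a circular coloring}\label{sec-shift}

We need one earlier result. A \emph{circular $r$-coloring} maps the vertices of a graph to a circle of circumference $r$ so that
adjacent vertices are at distance at least $1$. The \emph{circular chromatic number} $\chi_c$ is the infimum of the values $r$ for which one exists.

\begin{theorem}[Naserasr~\cite{naserasr}]\label{thm-nas}
For every odd $g\ge 3$, every planar graph $G$ of odd girth at least $g$ satisfies $\chi_c(G)<2g/(g-2)$.
\end{theorem}

For $0\le\eta<1/2$, we say that a function $f:V(G)\to\R/p\Z$ has \emph{slack $\eta$} if
$$f(u)-f(v)\in[k+\eta,\;k+1-\eta]\pmod p$$
for every edge $uv$. This condition is symmetric in $u$ and $v$.
Suppose that $G$ is planar, of odd girth at least $g\ge 4k+3$. Theorem~\ref{thm-nas} gives a circular $2g/(g-2)$-coloring.
After rescaling the circle to circumference $p$, the ends of every edge are at distance at least $p/2-p/g$.
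Hence $G$ has a function with slack
\begin{equation}\label{eq-eta}
\eta=\frac12-\frac pg=\frac{g-4k-2}{2g}.
\end{equation}

\begin{lemma}\label{lemma-round}
Let $f$ have slack $0$, and let $\varphi(v)=2\lfloor f(v)\rfloor\in\Z_p$. Then $\varphi$ is a coloring.
Suppose moreover that the edges at a vertex $v$ satisfy the condition for slack $\eta>0$.
\begin{enumerate}[(i)]
\item If the fractional part of $f(v)$ lies in $[0,\eta)$, then all neighbors of $v$ have color $\varphi(v)-1$,
and the fractional parts of their values lie in $[\eta,1)$.
\item If the fractional part of $f(v)$ lies in $[1-\eta,1)$, then all neighbors of $v$ have color $\varphi(v)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an edge $uv$, the difference $\lfloor f(u)\rfloor-\lfloor f(v)\rfloor$ is $k$ or $k+1$ modulo $p$.
Since $2k\equiv-1$ and $2(k+1)\equiv 1$, the function $\varphi$ is a coloring.
Let $j=\lfloor f(v)\rfloor$ and let $u$ be a neighbor of $v$. In case (i) we have $f(u)\in[j+k+\eta,\,j+k+1)$, so $\varphi(u)=2j-1$.
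In case (ii) we have $f(u)\in[j+k+1,\,j+k+2-\eta)$, so $\varphi(u)=2j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Let $f$ have the slack $\eta$ given by \eqref{eq-eta}, and let $R=\lceil p/(2\eta)\rceil$. Since $p\le 3k$ and $kg/(g-4k-2)\ge 1$,
$$2R+2\le\frac{2pg}{g-4k-2}+4\le\frac{10kg}{g-4k-2}.$$
Thus the vertices of $S$ are at pairwise distances at least $2R+2$.

For $v\in S$, let $j_v\in\Z_p$ satisfy $2j_v=i_v$. Choose a real number $t_v\in[-p/2,p/2]$ so that $f(v)+t_v=j_v$ if the
neighbors of $v$ are precolored by $i_v-1$, and $f(v)+t_v=j_v+1-\eta$ otherwise.
Let $\beta(0)=1$, let $\beta(d)=(R+1-d)/R$ for $1\le d\le R$, and let $\beta(d)=0$ for $d>R$. Define
$$w(x)=\sum_{v\in S}t_v\,\beta(\operatorname{dist}(v,x)).$$
Each edge $xy$ meets at most one of the balls of radius $R$ centered in $S$. Hence $|w(x)-w(y)|\le p/(2R)\le\eta$, and so $f+w$ has slack $0$.
On a vertex $v\in S$ and its neighbors, $w$ has the constant value $t_v$, so the edges at $v$ retain slack $\eta$.
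By Lemma~\ref{lemma-round}, the coloring $2\lfloor f+w\rfloor$ extends the precoloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}(a)]
Take $g=4k+3$ in \eqref{eq-eta} and compose the resulting function with the homomorphism. This gives a function $f$ with slack $\eta=1/(8k+6)$ on the given graph.
For $t$ chosen uniformly from $[0,1)$, each vertex $v$ has probability $\eta$ that the fractional part of $f(v)+t$ lies in $[0,\eta)$.
Fix $t$ for which the set $I$ of such vertices has size at least $\eta n$, and let $\varphi=2\lfloor f+t\rfloor$.
By Lemma~\ref{lemma-round}(i), the set $I$ is independent and all neighbors of each $v\in I$ have color $\varphi(v)-1$.
Therefore we may replace $\varphi(v)$ by $\varphi(v)-2$ on any subset of $I$, obtaining $2^{|I|}$ distinct colorings.
\end{proof}

\section{Chains of even cycles}\label{sec-chain}

Let $\ell\ge 1$ be odd. We define graphs $T_0^\ell,T_1^\ell,\ldots$, which we call \emph{chains}.
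The graph $T_0^\ell$ consists of two isolated vertices $a_0$ and $b_0$.
To obtain $T_i^\ell$ from $T_{i-1}^\ell$, add vertices $a_i$, $v_i$ and $b_i$, together with the following internally disjoint paths, whose internal vertices are new:
\begin{itemize}
\item four paths of length $k$, joining each of $a_{i-1}$ and $b_{i-1}$ to each of $a_i$ and $v_i$;
\item a path $P_i$ of length $\ell$ from $v_i$ to $b_i$.
\end{itemize}
The four paths form a cycle $Q_i$ of length $4k$, and we call $Q_i\cup P_i$ the \emph{$i$-th link}. Each vertex $v_i$ has degree three.
For $k=\ell=1$, the graph $T_n^1-b_n$ is a reduced Thomas--Walls graph in the sense of~\cite{dl}.

We give $a_i$, $b_i$ and all vertices of $P_i$ the \emph{level} $ki$, and let the level grow by one with each edge along the paths of length $k$.
The distance between two vertices is at least the difference of their levels.

\begin{lemma}\label{lemma-girth}
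For $n\ge 1$, the chain $T_n^\ell$ has a plane drawing with $a_n$ and $b_n$ on the outer face.
Its odd girth is at least $4k+\ell$, and the distance between $a_n$ and $b_n$ is at least $2k+\ell$.
\end{lemma}
\begin{proof}
Given a drawing of $T_{i-1}^\ell$ with $a_{i-1}$ and $b_{i-1}$ on the outer face, draw $Q_i$ so that it surrounds the rest of this graph, and draw $P_i$ outside of $Q_i$.

Any path from $v_i$ to $a_i$ in $T_i^\ell$ begins with one of the paths of length $k$ in $Q_i$ and ends with another, so it has length at least $2k$.
This proves the claim about $a_n$ and $b_n$. For the same reason, any path from $a_i$ to $b_i$ that uses only the links after the $i$-th has length at least $2k$.

After the edges of all the paths $P_i$ are deleted, the only remaining cycles are the even cycles $Q_i$. Hence an odd cycle contains some $P_i$.
The rest of this cycle consists of a path from $v_i$ to $a_i$ in $T_i^\ell$ and a path from $a_i$ to $b_i$ in the later links. Its length is thus at least $4k+\ell$.
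\end{proof}

Since $p$ is odd, any two colors can be written uniquely as $z-\gamma$ and $z+\gamma$, in some order, with $z\in\Z_p$ and $\gamma\in\{0,\ldots,k\}$.
We call $z$ their \emph{center} and $\gamma$ their \emph{gap}. As $2k\equiv-1$, two colors are adjacent in $C_p$ if and only if their gap is $k$.
For a coloring $\varphi$ of a chain, let $z_i$ and $\gamma_i$ denote the center and the gap of $\varphi(a_i)$ and $\varphi(b_i)$.
For $x\in\Z_p$, let $\|x\|$ be the least absolute value of an integer representing $x$.
The next lemma is the key result of this section. For $\ell=1$, it says that the gap never decreases.

\begin{lemma}\label{lemma-link}
Let $\varphi$ be a coloring of $T_n^\ell$, let $1\le i\le n$, and let $\Delta=\gamma_i-\gamma_{i-1}$. Then
\begin{enumerate}[(i)]
\item $2\Delta\ge 1-\ell$,
\item $\|2z_i-2z_{i-1}\|\le 2\Delta+2\ell-1$, and
\item if $\ell=1$ and $\varphi$ is flat at $v_i$, then $\Delta\ge 1$.
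\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=z_{i-1}$ and $\gamma=\gamma_{i-1}$. The $i$-th link is symmetric in $a_{i-1}$ and $b_{i-1}$, so we may assume that their colors are $z-\gamma$ and $z+\gamma$, respectively.
Consider either of the two paths of length $2k$ in $Q_i$ from $a_{i-1}$ to $b_{i-1}$.
Lift $\varphi-z$ along it to a walk in $\Z$ with steps $\pm1$ that starts at $-\gamma$.
The total displacement is even, has absolute value at most $2k$, and is congruent to $2\gamma$ modulo $p$.
It therefore equals $2\gamma$, and the walk ends at $\gamma$.

Let $x$ and $y$ be the values of these two walks at $a_i$ and $v_i$. Both are within $k$ of $\gamma$ and of $-\gamma$, so
$$|x|,|y|\le k-\gamma\qquad\text{and}\qquad x\equiv y\pmod 2.$$
Continue the lift along $P_i$, and let $y+e$ be its value at $b_i$. The integer $e$ is odd and $|e|\le\ell$.
We have $\varphi(a_i)=z+x$ and $\varphi(b_i)=z+y+e$. Thus the odd integer $y+e-x$ is congruent modulo $p$ to one of the even integers $\pm2\gamma_i$.
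Their difference is a nonzero multiple of $p$, and consequently
\begin{equation}\label{eq-gap}
2\gamma_i\ge p-|y+e-x|.
\end{equation}
Since $|y+e-x|\le 2(k-\gamma)+\ell$, this gives (i).

By \eqref{eq-gap}, we also have $|x-y|\ge p-2\gamma_i-\ell$. Moreover, $|x+y|+|x-y|=2\max(|x|,|y|)\le 2(k-\gamma)$. Hence
$$|x+y+e|\le 2(k-\gamma)-(p-2\gamma_i-\ell)+\ell=2\Delta+2\ell-1.$$
As $2z_i=\varphi(a_i)+\varphi(b_i)=2z+x+y+e$, this proves (ii).

Finally, suppose that $\ell=1$ and $\varphi$ is flat at $v_i$. Then the lift has the value $y+e$ at both neighbors of $v_i$ in $Q_i$.
These neighbors are $k-1$ steps from $a_{i-1}$ and from $b_{i-1}$, so $|y+e|\le k-1-\gamma$.
It follows that $|y+e-x|\le 2(k-\gamma)-1$, and \eqref{eq-gap} gives $2\gamma_i\ge 2\gamma+2$.
\end{proof}

For $\ell=1$, both bounds on $\Delta$ can be attained.

\begin{lemma}\label{lemma-moves}
Consider a coloring of $T_{i-1}^1$ with $z_{i-1}=z$ and $\gamma_{i-1}=\gamma$.
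\begin{enumerate}[(i)]
\item For each $s\in\{-1,1\}$, it extends to a coloring $\varphi$ of $T_i^1$ with $z_i=z-sk$, $\gamma_i=\gamma$ and $\varphi(a_i)=z_i+s\gamma$.
\item If $\gamma<k$, then it extends to a coloring of $T_i^1$ with $\gamma_i=\gamma+1$, in which $v_i$ has color $z-k+\gamma$ and all its neighbors have color $z-k+\gamma+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $j\ge\gamma$, each of the integers $\pm(j-\gamma)$ can be reached by exactly $j$ steps $\pm1$ both from $\gamma$ and from $-\gamma$.

For (i), use this with $j=k$ to color $Q_i$ so that $\varphi(a_i)=z-s(k-\gamma)$ and $\varphi(v_i)=z+s(k-\gamma)$, and let $\varphi(b_i)=\varphi(v_i)+s$.
As $k+1\equiv-k$, the colors of $a_i$ and $b_i$ are $z-sk+s\gamma$ and $z-sk-s\gamma$.

For (ii), use $j=k$ to give $a_i$ the color $z+k-\gamma$, and $j=k-1$ to give both neighbors of $v_i$ in $Q_i$ the color $z-k+\gamma+1$.
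Give $b_i$ this same color, and give $v_i$ the color $z-k+\gamma$.
The colors of $a_i$ and $b_i$ are then $(z+k+1)-(\gamma+1)$ and $(z+k+1)+(\gamma+1)$.
\end{proof}

Combining the two lemmas, we see that $k$ distant precolored claws can simulate an edge.

\begin{lemma}\label{lemma-edge}
Let $0=i_0<i_1<\cdots<i_k<i_{k+1}=n$ be integers with consecutive differences at least $p$.
Let $\psi$ give each of the vertices $v_{i_1},\ldots,v_{i_k}$ of $T_n^1$ the color $0$ and all their neighbors the color $1$.
A pair of colors for $a_n$ and $b_n$, together with $\psi$, extends to a coloring of $T_n^1$ if and only if the two colors are adjacent in $C_p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-link}, in any extension of $\psi$ the gap never decreases, and it increases in each of the links $i_1,\ldots,i_k$.
Hence $\gamma_n=k$, so the colors of $a_n$ and $b_n$ are adjacent.

Conversely, give $a_0$ and $b_0$ the same color and color the links in order.
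The sums of $m$ terms $\pm k$ form an arithmetic progression with $m+1$ members and difference $2k\equiv-1$.
Therefore any run of at least $p-1$ links can be colored by Lemma~\ref{lemma-moves}(i) so as to keep the gap and reach any desired center.

For $j=1,\ldots,k$, we arrive in this way at the link $i_j$ with gap $\gamma=j-1$ and center $k-\gamma$.
Lemma~\ref{lemma-moves}(ii) then colors this link in agreement with $\psi$ and raises the gap to $j$.
The prescribed colors of $a_n$ and $b_n$ can be written as $z+sk$ and $z-sk$ for some $z\in\Z_p$ and $s\in\{-1,1\}$.
We arrive at the last link with gap $k$ and center $z+sk$, and finish by applying Lemma~\ref{lemma-moves}(i) with this $s$.
\end{proof}

\begin{corollary}\label{cor-minimal}
For every $D\ge 3$, there exist a planar graph of odd girth at least $4k+1$ and a flat precoloring around $k+1$ vertices of degree three,
at pairwise distances at least $D$, which does not extend, although its restriction to any $k$ of the claws does.
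\end{corollary}
\begin{proof}
Let $N=\max(D,p)$. In $T^1_{(k+2)N}$, give $v_N,v_{2N},\ldots,v_{(k+1)N}$ the color $0$ and their neighbors the color $1$.
By Lemma~\ref{lemma-link}, an extension would have to reach gap $k+1$, which is impossible.
Any $k$ of the claws are covered by Lemma~\ref{lemma-edge}.
\end{proof}

\section{Graphs with precolored vertices far apart}\label{sec-far}

For the hardness result, we reduce from the following problem.

\begin{theorem}[\cite{gjs} for $k=1$, \cite{ms} for $k\ge 2$]\label{thm-np}
For every fixed $k\ge 1$, it is NP-complete to decide whether a planar graph has a $C_{2k+1}$-coloring.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}(c)]
The problem clearly belongs to NP. Let $N=\max(D,p)$ and $n=(k+1)N$, and consider the chain $T_n^1$ with the precoloring of Lemma~\ref{lemma-edge} for $i_j=jN$.
Given a simple planar graph $H$, obtain $G$ by replacing each edge $xy$ with a copy of this precolored chain, identifying $a_n$ with $x$ and $b_n$ with $y$.
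By Lemma~\ref{lemma-edge}, the precoloring extends to $G$ if and only if $H$ has a coloring.

The graph $G$ is planar by Lemma~\ref{lemma-girth}. An odd cycle within one copy has length at least $4k+1$.
Any cycle not contained in one copy passes through at least three copies from one end to the other, and so has length at least $3(2k+1)$.
Thus $G$ has odd girth at least $4k+1\ge g$.
Within a copy, the levels of $v_N,\ldots,v_{kN}$ differ by at least $kN$ from each other and from the level of $a_n$ and $b_n$.
Hence the centers of the precolored claws are at pairwise distances at least $D$ in $G$. The claim follows from Theorem~\ref{thm-np}.
\end{proof}

When $\ell\ge 3$, the gap may decrease, but only slowly. This is enough to bound the distance from below.

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Let $\ell=g-4k\ge 3$, $h=g-4k-2$, $q=\lfloor p/3\rfloor$ and
$$M=\left\lfloor\frac{q-1}{8\ell-6}\right\rfloor,\qquad M'=\max(M,1).$$
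We have $q\ge p/5$ and $8\ell-6=8h+10\le 18h$, so
$$2M'\ge M+1\ge\frac{q}{8\ell-6}\ge\frac{p}{90h}.$$
Consequently $g/h=1+2p/h\le 361M'$, and it suffices to find an example with distances at least $kM'$.
If $M=0$, take a path of length $2k-1\ge k$ and give its ends the same color. This does not extend, since $C_p$ has no closed walk of length $2k-1$.

Suppose that $M\ge 1$. Let $W=4k+1$, $n=2WM$ and $G=T_n^\ell$. By Lemma~\ref{lemma-girth}, $G$ is planar and has odd girth at least $g$.
Let $S=\{a_{jM}:0\le j\le 2W\}$; these vertices are at pairwise distances at least $kM$. Define $\psi$ by
$$2\psi(a_{jM})=(j\bmod 3)\,q\quad\text{in }\Z_p.$$
Suppose for a contradiction that a coloring $\varphi$ extends $\psi$. For $1\le i\le n$, let
$$w_i=\|2z_i-2z_{i-1}\|+2|\gamma_i-\gamma_{i-1}|.$$
Lemma~\ref{lemma-link}(i) gives $|\gamma_i-\gamma_{i-1}|\le\gamma_i-\gamma_{i-1}+\ell-1$.
Together with Lemma~\ref{lemma-link}(ii), this yields $w_i\le 4(\gamma_i-\gamma_{i-1})+4\ell-3$. Summing, we obtain
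\begin{equation}\label{eq-upper}
\sum_{i=1}^n w_i\le 4k+2WM(4\ell-3)\le 4k+W(q-1).
\end{equation}

Write $\varphi(a_i)=z_i+s_i\gamma_i$ with $s_i\in\{-1,1\}$. For each $t\in\{0,\ldots,W-1\}$, two of the three indices
$2tM$, $(2t+1)M$ and $(2t+2)M$, say $i<j$, satisfy $s_i=s_j$.
The elements $0$, $q$ and $2q$ of $\Z_p$ are at pairwise distances at least $q$, and therefore
$$q\le\|2\varphi(a_j)-2\varphi(a_i)\|\le w_{i+1}+\cdots+w_j.$$
For distinct $t$, these sums have no terms in common. Hence $\sum_{i=1}^n w_i\ge Wq$, and \eqref{eq-upper} gives $W\le 4k$, a contradiction.
\end{proof}

It remains to construct the graphs with few colorings.

\begin{proof}[Proof of Theorem~\ref{thm-count}(b)]
Let $G$ be obtained from $T_m^1$ by duplicating each of $v_1,\ldots,v_m$ exactly $m$ times, so that $n=|V(G)|\ge m^2$.
The chain has a coloring by Lemma~\ref{lemma-moves}, and hence so does $G$.

The vertices $v_i$ are pairwise non-adjacent and have degree three, so replacing each of them by a triangle on its neighbors leaves a planar graph.
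The graph $G$ is a subgraph of a clique-sum of this planar graph with copies of $K_4$, and thus it has no $K_5$ minor.

The chain is connected and has $(4k-1)m+2$ vertices, so it has at most $p\cdot 2^{4km+2}$ colorings.
By Lemma~\ref{lemma-link}, each of them is flat at no more than $k$ of the vertices $v_i$.
A duplicate of $v_i$ has two available colors if the coloring is flat at $v_i$, and only one otherwise.
Therefore $G$ has at most $p\cdot 2^{5km+2}=2^{O(k\sqrt n)}$ colorings.
\end{proof}

Two questions remain open for planar graphs of odd girth $4k+1$ with $k\ge 2$: whether every precoloring of sufficiently distant single vertices extends,
and whether the number of colorings is always exponential. A positive answer to either would imply the Jaeger--Zhang conjecture for that value of $k$.

\begin{thebibliography}{99}
\bibitem{aw} M.~O. Albertson and D.~B. West, Extending precolorings to circular colorings, \emph{J. Combin. Theory Ser. B} 96 (2006), 472--481.
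\bibitem{dkt} Z. Dvo\v{r}\'ak, D. Kr\'al' and R. Thomas, Three-coloring triangle-free graphs on surfaces V. Coloring planar graphs with distant anomalies, arXiv:0911.0885.
\bibitem{dl} Z. Dvo\v{r}\'ak and B. Lidick\'y, Fine structure of $4$-critical triangle-free graphs II. Planar triangle-free graphs with two precolored $4$-cycles, arXiv:1505.07296.
\bibitem{dp} Z. Dvo\v{r}\'ak and L. Postle, Triangle-free planar graphs with at most $64^{n^{0.731}}$ $3$-colorings, arXiv:2108.12669.
\bibitem{gjs} M.~R. Garey, D.~S. Johnson and L. Stockmeyer, Some simplified NP-complete graph problems, \emph{Theoret. Comput. Sci.} 1 (1976), 237--267.
\bibitem{grotzsch} H. Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 8 (1959), 109--120.
\bibitem{jaeger} F. Jaeger, On circular flows in graphs, in \emph{Finite and Infinite Sets} (Eger, 1981), North-Holland, 1984, 391--402.
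\bibitem{jafari} A. Jafari, The modular Nash--Williams theorem, arXiv:2610.07034.
\bibitem{ltwz} L.~M. Lov\'asz, C. Thomassen, Y. Wu and C.-Q. Zhang, Nowhere-zero $3$-flows and modulo $k$-orientations, \emph{J. Combin. Theory Ser. B} 103 (2013), 587--598.
\bibitem{ms} G. MacGillivray and M. Siggers, On the complexity of $H$-colouring planar graphs, \emph{Discrete Math.} 309 (2009), 5729--5738.
\bibitem{naserasr} R. Naserasr, Jaeger conjecture and Jaeger--Zhang conjecture, arXiv:2611.08862.
\bibitem{tw} R. Thomas and B. Walls, Three-coloring Klein bottle graphs of girth five, \emph{J. Combin. Theory Ser. B} 92 (2004), 115--135.
\bibitem{thom-many} C. Thomassen, Many $3$-colorings of triangle-free planar graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 334--349.
\bibitem{thom-non} C. Thomassen, Exponentially many $3$-colorings of planar triangle-free graphs with no short separating cycles, \emph{J. Combin. Theory Ser. B} 158 (2023).
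\bibitem{zhang} C.-Q. Zhang, Circular flows of nearly Eulerian graphs and vertex-splitting, \emph{J. Graph Theory} 40 (2002), 147--161.
\end{thebibliography}

\end{document}
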